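\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\qq}{\mathfrak q}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bb}{\mathfrak b}
\newcommand{\BB}{\mathfrak B}
\newcommand{\rr}{\mathfrak r}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\gr}{gr}
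\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}

\begin{document}

\title{Hilbert functions, normal flatness, and fat points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert--Samuel functions, normal flatness, Lech--Hironaka
inequality, Hilbert schemes, Segre numbers, integral dependence}
\subjclass[2020]{13H15, 13D40, 13D10, 13A30, 14C05}

\begin{abstract}
We show that in a complete reduced Cohen--Macaulay local ring of
equal characteristic zero, the Hilbert--Samuel function of a
zero-dimensional ideal $I$ on any finitely generated module is at most
$e(I)$ times that of the maximal ideal, in every degree. We also show that
a complete equicharacteristic local ring which is normally flat along an
unobstructed fat point is a quotient of a flat deformation of that point
over a regular base. Together these facts extend the inequalities of Lech
and Hironaka from flat homomorphisms to normally flat centers, provided the
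center is unobstructed and smoothable. We give applications to integral
dependence, to the components of a flat cover, and to Segre numbers.
\end{abstract}

\maketitle

\section{Introduction}

The themes of this paper are \emph{the variation of Hilbert functions in
families} and \emph{normal flatness along centers that are not reduced}.
Cid-Ruiz, Polini and Ulrich \cite{CPU} proved semicontinuity theorems for
multidegrees, projective degrees and Segre numbers. Those theorems compare
leading coefficients on two fibers of a family. An older problem compares
the base of a family with its total space, and concerns the whole Hilbert
function. Given a flat local homomorphism $(R,\mm)\to(S,\nn)$ with Artinian
closed fiber, Hironaka's question \cite{Hironaka} is whether
\begin{equation}\label{eq_hironaka}
\length(R/\mm^k)\;\le\;\length(S/\nn^k)\qquad\text{for all }k\ge1.
\end{equation}
The inequality $e(R)\le e(S)$ between leading coefficients was conjectured
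by Lech \cite{Lech60,Lech64} and has recently been proved by OpenAI
\cite{OpenAI}. Inequality \eqref{eq_hironaka} is known for complete
intersection fibers \cite{Lech64}, and under various conditions on the
deformation theory of the fiber \cite{BHerzog,Jahnel}.

Flatness implies that $\gr_I(S)$ is free over $S/I$ for $I=\mm S$. In other
words, $S$ is \emph{normally flat} along $I$. This condition makes no
reference to $R$, and one can ask for \eqref{eq_hironaka} under it alone,
with the special fiber ring of $I$ in place of $R$. For regular centers,
the relation between normal flatness and Hilbert functions is Bennett's
theorem \cite{Bennett}. For Artinian centers, Meng \cite{Meng} studied
normal flatness under the name \emph{strong Lech-independence}, and used it
to prove a graded case of Lech's conjecture. The proof in \cite{OpenAI}
needs the ring $R$, since it starts from a Cohen factorization of $R\to S$.

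\smallskip
Our results are as follows.

\smallskip\noindent
1.1. \textbf{Hilbert--Samuel functions under finite maps.}
\smallskip

In Section~\ref{sect_finite} we prove a comparison that holds for every
module and in every degree.

\begin{headthm}[Corollaries~\ref{cor_reduced} and~\ref{cor_regular}]
\label{thmA}
Let $(Z,\nn)$ be either a complete reduced Cohen--Macaulay local ring
containing $\QQ$, or a regular local ring containing a field. For every
$\nn$-primary ideal $I$, every finitely generated $Z$-module $E$ and every
$k\ge1$,
$$
\length(E/I^kE)\;\le\;e(I)\cdot\length(E/\nn^kE).
$$
\end{headthm}

Equality holds for all $k$ when $E=Z$ is regular and $I$ is a parameter
ideal. The cases $k=1$ and $E=Z$ are classical. The point of the theorem is
that $E$ is arbitrary and that there is no error term. The proof uses the
fact that the span of a set of standard monomials is invariant under
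translation. This property is familiar from multivariate interpolation
(see \cite{Lorentz}).

\smallskip\noindent
1.2. \textbf{Normal flatness along a fat point.}
\smallskip

An Artinian local ring $B$ containing a field is \emph{unobstructed} if it
defines a smooth point of a Hilbert scheme of points. It is then
\emph{smoothable} if its generic deformation is \'etale. We write
$\delta(B)\le\length(B)$ for the number of geometric points of the generic
deformation (see Definition~\ref{def_unobstructed}). Complete
intersections, rings of embedding dimension at most two, Gorenstein rings
of embedding dimension three, and more generally all licci rings are
unobstructed and smoothable. The main result of Section~\ref{sect_normal}
is the following.

\begin{headthm}[Theorem~\ref{thm_normal}]\label{thmB}
Let $(S,\nn)$ be a Noetherian local ring containing a field. Suppose that
$S$ is normally flat along an $\nn$-primary ideal $I$ and that $B=S/I$ is
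unobstructed. Let $E$ be a finitely generated $S$-module.
\begin{enumerate}[\rm (i)]
\item If $B$ is smoothable, then
$\length(E/I^kE)\le\length(B)\cdot\length(E/\nn^kE)$ for all $k\ge1$. In
particular,
$$
\sum_{j=0}^{k-1}\mu(I^j)\;\le\;\length(S/\nn^k)\qquad\text{for all }k\ge1.
$$
\item If $S$ contains $\QQ$, then $e(I,E)\le\delta(B)\cdot e(\nn,E)$. In
particular, the multiplicity of the special fiber ring of $I$ is at most
$e(S)$.
\end{enumerate}
\end{headthm}

No condition is imposed on the normal cone, which may be an arbitrary flat
family over $B$. Example~\ref{ex_umbrella} gives an ideal $I$ that attains
equality in the displayed inequality and is not extended from any flat local
homomorphism. Corollary~\ref{cor_center} treats centers of positive
dimension, and Corollary~\ref{cor_integral} gives a condition on $B$ alone
that forces $\nn$ to be integral over $I$.

\smallskip\noindent
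1.3. \textbf{Flat homomorphisms, polar multiplicities and Segre numbers.}
\smallskip

In Section~\ref{sect_flat} we return to flat homomorphisms. Since
Theorem~\ref{thmB} applies to every module, it gives Lech's inequality
separately on each component of a flat cover. We also treat the polar
multiplicities $m_i$, the Segre numbers $c_i$ and the polar-Segre
multiplicities $\nu_i$ of \cite{CPU}.

\begin{headthm}[Theorem~\ref{thm_components} and
Proposition~\ref{prop_segre}]\label{thmC}
Let $(R,\mm)\to(S,\nn)$ be a flat homomorphism of Noetherian local rings
with $\mm S\subseteq\nn$.
\begin{enumerate}[\rm (i)]
\item Suppose that $R$ is a domain containing a field, that $S$ is finite
over $R$ with the same residue field, and that $S/\mm S$ is unobstructed and
smoothable. Then, for every minimal prime $\pp$ of $S$,
$$
e(S/\pp)\;\ge\;\frac{\operatorname{rank}_R(S/\pp)}
{\operatorname{rank}_R(S)}\cdot e(R).
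$$
\item Without further hypotheses, each of the numbers $m_i$, $c_i$, $\nu_i$
of a proper ideal $J\subset R$ is at most the corresponding number of $JS$.
\end{enumerate}
\end{headthm}

Part (ii) is a short consequence of \cite{OpenAI} and the formulas of
\cite{CPU}. For Segre numbers under finite maps of smooth analytic germs it
is due to Jelonek, Jorge P\'erez and Ara\'ujo dos Santos \cite{JJA}. No
other result here depends on \cite{OpenAI}.

\smallskip
These results fall short of a full solution. We do not prove
\eqref{eq_hironaka} for all flat homomorphisms, and we do not know whether
unobstructedness can be removed from Theorem~\ref{thmB}, even for the
inequality of multiplicities.

\section{Preliminaries and notation}\label{sect_prelim}

Rings are commutative and Noetherian. We write $\mu(-)$ for the minimal
number of generators. For an ideal of definition $I$ and a finitely
generated module $E$, the Hilbert--Samuel multiplicity $e(I,E)$ is taken
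with respect to $\dim E$. When $r\ge\dim E$, we let $e_r(E)$ be the
multiplicity of $E$ with respect to the maximal ideal if $r=\dim E$, and
zero otherwise.

A local ring $(S,\nn)$ is \emph{normally flat} along a proper ideal $I$ if
$I^j/I^{j+1}$ is a free $S/I$-module for all $j\ge0$. Its rank is then
$\mu(I^j)$, the dimension of the degree $j$ part of the special fiber ring
$\mathcal F(I)=\bigoplus_j I^j/\nn I^j$. If in addition $I$ is
$\nn$-primary, then
\begin{equation}\label{eq_normal_length}
\length(S/I^k)=\length(S/I)\cdot\sum_{j=0}^{k-1}\mu(I^j)
\qquad\text{and}\qquad
e(I)=\length(S/I)\cdot e(\mathcal F(I)).
\end{equation}

Let $B$ be an Artinian local ring containing a field. Choose a coefficient
field $\kappa\subset B$ and a presentation
$B=\kappa[x]/\bb$, where $x=x_1,\ldots,x_n$ and each $x_i$ is nilpotent in
$B$. Let $H$ be the completed local ring at $[B]$ of the Hilbert scheme of
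points of $\mathbb A^n_\kappa$. The universal family gives a local ring
$Z_H=H[x]/\BB$, which is a free $H$-module of rank $\length(B)$ with closed
fiber $B$.

\begin{definition}\label{def_unobstructed}
The ring $B$ is \emph{unobstructed} if, for some choice of $\kappa$ and of a
presentation, $H$ is a power series ring $\kappa[[u_1,\ldots,u_q]]$. We then
fix such a choice, and call $Z_H\otimes_H\Quot(H)$ the \emph{generic
deformation} of $B$. The number of its geometric points is denoted by
$\delta(B)$. We say that $B$ is \emph{smoothable} if the generic deformation
is \'etale over $\Quot(H)$, in which case $\delta(B)=\length(B)$.
\end{definition}

For the examples listed in the introduction, see
\cite{Fogarty,JHerzog,HU}.

\begin{remark}\label{rem_tangent}
Let $B$ be unobstructed. Flatness of $Z_H$ gives $\BB/(u)\BB=\bb$. For
$1\le a\le q$, the map
$$
\BB\longrightarrow B,\qquad
f\longmapsto\frac{\partial f}{\partial u_a}(0,x)\bmod\bb
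$$
factors through a homomorphism $\xi_a\in\Hom_{\kappa[x]}(\bb,B)$. By the
description of the tangent space of the Hilbert scheme
\cite[Theorem~2.4]{Hartshorne}, the maps $\xi_1,\ldots,\xi_q$ form a
$\kappa$-basis of $\Hom_{\kappa[x]}(\bb,B)$.
\end{remark}

\section{Hilbert--Samuel functions under finite maps}\label{sect_finite}

The following data are fixed in this section.

\begin{setup}\label{setup_finite}
Let $\kappa$ be a field, $D=\kappa[[t_1,\ldots,t_d]]$ and $K=\Quot(D)$. Let
$(Z,\nn)$ be a local $D$-algebra with residue field $\kappa$ that is a
finite free $D$-module, and set $\qq=(t_1,\ldots,t_d)Z$. Let $\rr$ be the
nilradical of $Z_K=Z\otimes_DK$, and choose $N\ge1$ with $\rr^N=0$. Assume
that $Z_K/\rr$ is \'etale over $K$, and let $\delta$ be its dimension. This
assumption is automatic in characteristic zero.
\end{setup}

Choose generators of $\nn$ and let $\kappa[X]=\kappa[X_1,\ldots,X_m]\to Z$
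be the corresponding homomorphism. A \emph{monomial} of $\kappa[X]^r$ is an
element $X^\alpha\varepsilon_i$, where
$\varepsilon_1,\ldots,\varepsilon_r$ is the standard basis. Its degree is
$|\alpha|$. For a set $\Delta$ of monomials, $\Delta_{<j}$ denotes the
subset of those of degree less than $j$.

\begin{lemma}\label{lem_standard}
Let $W$ be a $Z$-module of finite length and let $Z^r\to W$ be a
surjection. There is a finite set $\Delta$ of monomials of $\kappa[X]^r$
with the following properties.
\begin{enumerate}[\rm (i)]
\item The image of $\Delta$ is a $\kappa$-basis of $W$.
\item If $X^\alpha\varepsilon_i\in\Delta$ and $X^\beta$ divides $X^\alpha$,
then $X^\beta\varepsilon_i\in\Delta$.
\item $|\Delta_{<j}|=\length(W/\nn^jW)$ for all $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the monomials by degree, then lexicographically in $\alpha$, and then
by $i$. Each monomial has finitely many predecessors, and multiplication by
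a variable preserves the order. Let $\Delta$ consist of the monomials whose
image in $W$ is not a $\kappa$-linear combination of the images of larger
monomials.

The monomials of degree at least $j$ span $\nn^jW$, which is zero for
$j\gg0$. The spans of the final segments of the order therefore form a
finite filtration of $W$. It drops in dimension, by one, exactly at the
elements of $\Delta$. This gives (i) and (iii). If the image of a monomial
is a combination of images of larger monomials, then the same holds for each
of its multiples. This gives (ii).
\end{proof}

Property (ii) limits the rank of $\Delta$ in a small neighborhood of
\emph{any} point of affine space.

\begin{lemma}\label{lem_translate}
Let $\Delta$ be a finite set of monomials satisfying
Lemma~\ref{lem_standard}(ii), and let $V$ be its $\kappa$-span. Let $L$ be a
field extension of $\kappa$, and let $(A,\mathfrak a)$ be a local
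$L$-algebra with residue field $L$ and $\mathfrak a^j=0$. For every
$\kappa$-algebra homomorphism $\kappa[X]\to A$, the induced map
$V\otimes_\kappa L\to A^r$ has rank at most $|\Delta_{<j}|$.
\end{lemma}

\begin{proof}
Let $y_i\in L$ be the residue of the image of $X_i$. For
$X^\alpha\varepsilon_i\in\Delta$, the element $(X-y)^\alpha\varepsilon_i$
is the sum of $X^\alpha\varepsilon_i$ and a linear combination of its proper
divisors, all of which lie in $\Delta$. Hence these elements form a basis of
$V\otimes_\kappa L$. Those with $|\alpha|\ge j$ map into
$\mathfrak a^jA^r=0$.
\end{proof}

\begin{theorem}\label{thm_finite}
Assume Setup~\ref{setup_finite}. For every finitely generated $Z$-module $E$
and every $k\ge1$,
$$
\length(E/\qq^kE)\;\le\;\delta\cdot\length(E/\nn^{k+N-1}E).
$$
\end{theorem}

\begin{proof}
Choose a surjection $Z^r\to W=E/\qq^kE$. Let $\Delta$ be given by
Lemma~\ref{lem_standard} and let $V$ be its $\kappa$-span. The isomorphism
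$V\to W$ factors through $(Z/\qq^k)^r$, so
\begin{equation}\label{eq_injective}
V\longrightarrow(Z/\qq^k)^r\quad\text{is injective.}
\end{equation}

We now move $Z/\qq^k$ to the generic point of the base. Let
$s=s_1,\ldots,s_d$ and $\tau=\tau_1,\ldots,\tau_d$ be new variables, and set
$$
D'=\kappa[[s]]\qquad\text{and}\qquad C=D'[\tau]/(\tau)^k.
$$
Regard the complete local ring $C$ as a $D$-algebra through
$t_i\mapsto s_i+\tau_i$, and put $\mathcal W=Z\otimes_DC$. This is a finite
free $D'$-module, and $\mathcal W/(s)\mathcal W=Z/\qq^k$. The composite
$\kappa[X]\to Z\to\mathcal W$ induces a map of finite free $D'$-modules
$$
V\otimes_\kappa D'\longrightarrow\mathcal W^r .
$$
By \eqref{eq_injective} it is injective modulo $(s)$, so it is split
injective. Let $L$ be an algebraic closure of $\Quot(D')$ and set
$\mathcal W_L=\mathcal W\otimes_{D'}L$. We conclude that
\begin{equation}\label{eq_generic}
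V\otimes_\kappa L\longrightarrow\mathcal W_L^r\quad\text{is injective.}
\end{equation}

Next we decompose $\mathcal W_L$. We have
$\mathcal W_L=Z\otimes_D\Lambda$ with $\Lambda=L[\tau]/(\tau)^k$. A nonzero
element $f\in D$ maps to the sum of $f(s)$ and a nilpotent element, which is
a unit of $\Lambda$. Thus $\Lambda$ is a $K$-algebra and
$\mathcal W_L=Z_K\otimes_K\Lambda$. The ideal
$\mathfrak a=\rr\mathcal W_L+(\tau)\mathcal W_L$ satisfies
$$
\mathfrak a^{k+N-1}=0\qquad\text{and}\qquad
\mathcal W_L/\mathfrak a=(Z_K/\rr)\otimes_KL\cong L^\delta .
$$
It follows that $\mathcal W_L=A_1\times\cdots\times A_\delta$, where each
$A_i$ is a local $L$-algebra with residue field $L$ whose maximal ideal has
vanishing $(k+N-1)$-st power.

Apply Lemma~\ref{lem_translate} to each $A_i$. Together with
\eqref{eq_generic} and Lemma~\ref{lem_standard}, this yields
$$
\length(W)=|\Delta|\;\le\;\delta\cdot|\Delta_{<k+N-1}|
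=\delta\cdot\length(W/\nn^{k+N-1}W).
$$
Since $W$ is a quotient of $E$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor_reduced}
Let $(Z,\nn)$ be a complete reduced Cohen--Macaulay local ring containing
$\QQ$, and let $I$ be an $\nn$-primary ideal. Then
$\length(E/I^kE)\le e(I)\cdot\length(E/\nn^kE)$ for all finitely generated
$Z$-modules $E$ and all $k\ge1$.
\end{corollary}

\begin{proof}
Choose a coefficient field $\kappa$ and a minimal reduction
$\qq=(t_1,\ldots,t_d)$ of $I$. Then $Z$ is a free module over
$D=\kappa[[t_1,\ldots,t_d]]$ of rank $\length(Z/\qq)=e(I)$. The ring $Z_K$
is a localization of $Z$, so it is reduced. Hence Setup~\ref{setup_finite}
holds with $N=1$ and $\delta=e(I)$. Finally, $E/I^kE$ is a quotient of
$E/\qq^kE$.
\end{proof}

\begin{remark}
The Cohen--Macaulay hypothesis is necessary. For $E=Z$, $k=1$ and a
parameter ideal $I$, the conclusion reads $\length(Z/I)\le e(I)$, and this
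holds only when $Z$ is Cohen--Macaulay.
\end{remark}

\section{Normal flatness and deformations}\label{sect_normal}

Theorem~\ref{thm_finite} applies to every quotient of $Z$. In this section
we show that normal flatness along an unobstructed center produces such a
presentation.

\begin{setup}\label{setup_normal}
Let $(S,\nn)$ be a local ring containing a field, and let $I$ be an
$\nn$-primary ideal along which $S$ is normally flat. Assume that $B=S/I$ is
unobstructed. We keep the notation $\kappa$, $\bb$,
$H=\kappa[[u_1,\ldots,u_q]]$ and $Z_H=H[x]/\BB$ of
Section~\ref{sect_prelim}.
\end{setup}

\begin{proposition}\label{prop_quotient}
Assume Setup~\ref{setup_normal}, and suppose that $S$ is complete. Let
$p=\mu(I)$ and $Z=Z_H[[T_1,\ldots,T_p]]$. Then there is a surjective
homomorphism $Z\to S$ under which the ideal
$(u_1,\ldots,u_q,T_1,\ldots,T_p)Z$ maps onto $I$.
\end{proposition}

\begin{proof}
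A field is formally smooth over its prime field
\cite[Theorem~26.9]{Matsumura}, and $S$ is $I$-adically complete. Hence the
inclusion $\kappa\subset B$ lifts to a homomorphism $\kappa\to S$. Choose
lifts $\tilde x_i\in\nn$ of the classes of the $x_i$. For a tuple
$h=(h_1,\ldots,h_q)$ of elements of $I$, let
$$
\theta_h:H[x]\longrightarrow S,\qquad f(u,x)\longmapsto f(h,\tilde x).
$$
We construct such tuples $h^{(j)}$, for $j\ge1$, with
$$
\theta_{h^{(j)}}(\BB)\subseteq I^j
\qquad\text{and}\qquad
h^{(j+1)}\equiv h^{(j)}\pmod{I^j}.
$$
We can take $h^{(1)}=0$, because $f(0,x)\in\bb$ for $f\in\BB$.

Suppose that $h=h^{(j)}$ has been constructed, and set $G_j=I^j/I^{j+1}$.
The map $\BB\to G_j$ induced by $\theta_h$ vanishes on $(u)\BB$, since the
entries of $h$ lie in $I$. As $\BB/(u)\BB=\bb$, it defines an element
$\psi\in\Hom_{\kappa[x]}(\bb,G_j)$. By normal flatness, $G_j$ is a finite
free $B$-module, and therefore
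$$
\Hom_{\kappa[x]}(\bb,G_j)=\Hom_{\kappa[x]}(\bb,B)\otimes_BG_j .
$$
Remark~\ref{rem_tangent} now provides $g_1,\ldots,g_q\in I^j$, with classes
$\overline g_a\in G_j$, such that $\psi=\sum_a\xi_a\otimes\overline g_a$.
Set $h^{(j+1)}=h-g$. For $f\in\BB$, Taylor expansion gives
$$
f(h-g,\tilde x)\;\equiv\;
f(h,\tilde x)-\sum_{a=1}^q\frac{\partial f}{\partial u_a}(0,\tilde x)\,g_a
\pmod{I^{j+1}}.
$$
Here we used that $g_ag_b\in I^{2j}$ and $h_ag_b\in I^{j+1}$. The right-hand
side lies in $I^{j+1}$ by the choice of $g$. This completes the induction.

Let $h$ be the limit of the tuples $h^{(j)}$. Then
$\theta_h(\BB)\subseteq\bigcap_jI^j=0$. We obtain a local homomorphism
$Z_H\to S$ that sends $(u)$ into $I$ and induces the identity of $B$. Extend
it to $Z$ by sending $T_1,\ldots,T_p$ to generators of $I$. The ideal
$\qq=(u,T)Z$ then satisfies $\qq S=I$, and $Z/\qq\to S/\qq S$ is an
isomorphism. Since both rings are complete, $Z\to S$ is surjective
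\cite[Theorem~8.4]{Matsumura}.
\end{proof}

\begin{theorem}\label{thm_normal}
Assume Setup~\ref{setup_normal}, and let $E$ be a finitely generated
$S$-module.
\begin{enumerate}[\rm (i)]
\item If $B$ is smoothable, then for all $k\ge1$,
$$
\length(E/I^kE)\le\length(B)\cdot\length(E/\nn^kE)
\qquad\text{and}\qquad
\sum_{j=0}^{k-1}\mu(I^j)\le\length(S/\nn^k).
$$
\item If $S$ contains $\QQ$, then
$$
e(I,E)\le\delta(B)\cdot e(\nn,E)
\qquad\text{and}\qquad
e(\mathcal F(I))\le\frac{\delta(B)}{\length(B)}\cdot e(S)\le e(S).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Completion changes neither the hypotheses nor the lengths involved, so we
may assume that $S$ is complete. Let $Z\to S$ be as in
Proposition~\ref{prop_quotient}. The ring $Z$ is finite and free over the
power series ring $D=H[[T]]$, and its residue field is $\kappa$. Its generic
fiber is the base change of the generic deformation of $B$ along the field
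extension $\Quot(H)\subset\Quot(D)$. Regarded as a $Z$-module, $E$ satisfies
$\qq^kE=I^kE$, and the maximal ideal of $Z$ maps onto $\nn$.

In case (i) the generic fiber is \'etale. Hence Setup~\ref{setup_finite}
holds with $N=1$ and $\delta=\length(B)$, and Theorem~\ref{thm_finite} gives
the first inequality.

In case (ii), Setup~\ref{setup_finite} holds with $\delta=\delta(B)$ and
some $N$ that does not depend on $k$. Thus
$$
\length(E/I^kE)\le\delta(B)\cdot\length(E/\nn^{k+N-1}E)
\qquad\text{for all }k\ge1.
$$
Comparing leading coefficients gives the first inequality.

In both cases, the remaining assertion follows by taking $E=S$ and using
\eqref{eq_normal_length}.
\end{proof}

As a first consequence, we obtain the regular case of Theorem~\ref{thmA} in
every characteristic.

\begin{corollary}\label{cor_regular}
Let $(Z,\nn)$ be a regular local ring containing a field, and let $I$ be an
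$\nn$-primary ideal. Then $\length(E/I^kE)\le e(I)\cdot\length(E/\nn^kE)$
for all finitely generated $Z$-modules $E$ and all $k\ge1$.
\end{corollary}

\begin{proof}
After passing to $Z[y]_{\nn Z[y]}$, we may choose a parameter ideal
$\qq\subseteq I$ with $\length(Z/\qq)=e(I)$. The ring $Z$ is normally flat
along $\qq$, and $Z/\qq$ is a complete intersection. Apply
Theorem~\ref{thm_normal}(i) to $\qq$.
\end{proof}

For a local ring $(A,\mathfrak a)$, set $H^{(0)}_A(k)=\mu(\mathfrak a^k)$.
For a standard graded algebra $A$ over a field, let $H^{(0)}_A$ be its
Hilbert function. In both cases, set
$H^{(i+1)}_A(k)=\sum_{j\le k}H^{(i)}_A(j)$.

\begin{corollary}\label{cor_center}
Let $S$ be an excellent local ring containing a field, normally flat along a
proper ideal $I$. Suppose that $S_\pp/I_\pp$ is unobstructed and smoothable
for some minimal prime $\pp$ of $I$, and let $h=\dim S/\pp$. Then
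$$
H^{(h+1)}_{\mathcal F(I)}(k)\;\le\;H^{(1)}_S(k)\qquad\text{for all }k\ge0.
$$
\end{corollary}

\begin{proof}
The ring $S_\pp$ is normally flat along $I_\pp$. Freeness of $I^j/I^{j+1}$
gives $\mu(I^j)=\mu(I_\pp^j)$. Theorem~\ref{thm_normal}(i) therefore shows
that $H^{(1)}_{\mathcal F(I)}\le H^{(1)}_{S_\pp}$. Now sum $h$ more times and
use Bennett's inequality $H^{(h+1)}_{S_\pp}\le H^{(1)}_S$, which holds for
excellent local rings \cite{Bennett}.
\end{proof}

If the generic deformation of the center does not split, then normal
flatness forces integral dependence.

\begin{corollary}\label{cor_integral}
Assume Setup~\ref{setup_normal}. If $S$ contains $\QQ$ and $\delta(B)=1$,
then $\nn$ is integral over $I$, and
$e(S)=\length(B)\cdot e(\mathcal F(I))$.
\end{corollary}

\begin{proof}
We may assume that $S$ is complete. For a minimal prime $\pp$ of $S$,
Theorem~\ref{thm_normal}(ii) gives $e(I,S/\pp)\le e(\nn,S/\pp)$. The reverse
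inequality holds because $I\subseteq\nn$. By Rees' theorem \cite{Rees},
$\nn$ is integral over $I$ modulo every minimal prime, and hence in $S$.
Thus $e(S)=e(I)$, and \eqref{eq_normal_length} finishes the proof.
\end{proof}

The corollary applies, for instance, when $B$ is a general Gorenstein
$\mathbb C$-algebra with Hilbert function $(1,6,6,1)$; see \cite{IE}.

\begin{example}[Normal flatness without a flat homomorphism]
\label{ex_umbrella}
Let $\kappa$ be a field of characteristic different from two, and let
$$
S=\kappa[[x,y,z]]/(y^2-xz^2)\qquad\text{and}\qquad I=(x^2,y,z).
$$
Then $B=\kappa[x]/(x^2)$. The initial form of the defining equation with
respect to the regular sequence $x^2,y,z$ is monic in the second variable.
Consequently
$$
\gr_I(S)=B[T_1,T_2,T_3]/(T_2^2-xT_3^2),
$$
which is free over $B$. The special fiber ring
$\kappa[T_1,T_2,T_3]/(T_2^2)$ has the same Hilbert function as $S$. So the
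second inequality of Theorem~\ref{thm_normal}(i) is an equality for every
$k$.

Suppose that $I=\mm S$ for a flat local homomorphism $(R,\mm)\to S$. Then
$\gr_I(S)\cong\gr_\mm(R)\otimes_{R/\mm}B$. After a linear change of
variables over $B$, the form $T_2^2-xT_3^2$ would be a unit multiple of a
quadratic form with coefficients in the field $R/\mm$. Reducing modulo $x$
shows that this form has rank one, so all $2\times2$ minors of its matrix
vanish. But the $2\times2$ minors of the matrix of $T_2^2-xT_3^2$ generate
the nonzero ideal $xB$. Hence no such homomorphism exists.
\end{example}

\section{Flat homomorphisms, polar multiplicities and Segre numbers}
\label{sect_flat}

Let $(R,\mm)\to(S,\nn)$ be a flat local homomorphism. Then $S$ is normally
flat along $\mm S$, so Theorem~\ref{thm_normal} applies.

\begin{theorem}\label{thm_components}
Suppose that $R$ contains a field and that $B=S/\mm S$ is Artinian,
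unobstructed and smoothable.
\begin{enumerate}[\rm (i)]
\item For every finitely generated $R$-module $M$ and all $k\ge1$,
$$
\length_R(M/\mm^kM)\;\le\;
\length_S\big((M\otimes_RS)/\nn^k(M\otimes_RS)\big).
$$
\item Suppose moreover that $R$ is a domain and that $S$ is finite over $R$
with the same residue field. Then, for every minimal prime $\pp$ of $S$,
$$
\operatorname{rank}_R(S/\pp)\cdot e(R)\;\le\;
\operatorname{rank}_R(S)\cdot e(S/\pp).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $E=M\otimes_RS$, flatness gives
$\length_S(E/\mm^kE)=\length(B)\cdot\length_R(M/\mm^kM)$. Apply
Theorem~\ref{thm_normal}(i).

(ii) By going down, $\pp\cap R=0$. Lengths over $R$ and over $S$ agree, so
$\length(B)=\operatorname{rank}_R(S)$ and
$e(\mm S,S/\pp)=\operatorname{rank}_R(S/\pp)\cdot e(R)$. Apply
Theorem~\ref{thm_normal}(i) to $E=S/\pp$ and compare leading coefficients.
\end{proof}

Part (i) is a module version of the inequalities for flat homomorphisms
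recalled in the introduction. Multiplying (ii) by $\length(S_\pp)$ and
summing over $\pp$ recovers $e(R)\le e(S)$, so (ii) refines Lech's
inequality for these fibers.

Let $J\subset R$ be a proper ideal. Taking $M=J^v$ and $M=J^v/J^{v+1}$ in
(i) compares, for all $v$ and $k$, the bivariate length functions that
define the polar multiplicities and the Segre numbers in \cite{CPU}. For the
leading coefficients, no hypothesis on the fiber is needed.

\begin{proposition}\label{prop_segre}
Let $(R,\mm)\to(S,\nn)$ be any flat local homomorphism, let $d=\dim R$, and
let $J\subset R$ be a proper ideal. Then $m_i(J,R)\le m_i(JS,S)$ for
$0\le i\le d$, and
$$
c_i(J,R)\le c_i(JS,S)\quad\text{and}\quad\nu_i(J,R)\le\nu_i(JS,S)
\qquad\text{for }1\le i\le d.
$$
\end{proposition}

\begin{proof}
Let $f=\dim S/\mm S$, so that $\dim S=d+f$. We use the theorem of
\cite{OpenAI}: multiplicity does not decrease along a flat local
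homomorphism of Noetherian local rings. For a prime $\pp$ of $R$, it gives
$e(S/\pp S)\ge e(R/\pp)$, while $\dim S/\pp S=\dim R/\pp+f$. A prime
filtration now shows that
\begin{equation}\label{eq_lech_modules}
e_{r+f}(M\otimes_RS)\;\ge\;e_r(M)
\end{equation}
for every finitely generated $R$-module $M$ of dimension at most $r$.

Passing to $R[y]_{\mm R[y]}\to S[y]_{\nn S[y]}$, we may assume that $R/\mm$
is infinite. Every nonempty Zariski-open subset of an affine space over
$S/\nn$ then contains the rational points of a nonempty Zariski-open subset
of the affine space over $R/\mm$. So we can choose $g_1,\ldots,g_d\in J$
that are sequentially general both in $J$ and in $JS$. Set
$$
P_i=R/\big((g_1,\ldots,g_i):J^\infty\big)\qquad\text{and}\qquad
M_i=P_{i-1}/g_iP_{i-1}.
$$
By \cite[Theorem~C and the subsequent formulas in Section~5]{CPU}, these
modules have dimension at most $d-i$, and
$$
m_i(J,R)=e_{d-i}(P_i),\qquad
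\nu_i(J,R)=e_{d-i}(M_i),\qquad
c_i(J,R)=e_{d-i}\big(\mathrm H^0_J(M_i)\big).
$$
The same formulas hold over $S$, with $d+f$ in place of $d$. The formation
of all three modules commutes with flat base change, so
\eqref{eq_lech_modules} gives the result.
\end{proof}

\end{document}
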